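\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\dd}{{\rm d}}
\newcommand{\na}{\nabla}
\newcommand{\tna}{\widetilde{\nabla}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tde}{\tilde{\delta}}
\newcommand{\la}{\lambda}
\newcommand{\bz}{\bar{\zeta}}
\newcommand{\w}{\wedge}

\title{Self-dual Hermitian four manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify self-dual Hermitian surfaces locally, with no Einstein, K\"ahler or compactness assumption. Such a surface is conformally flat, or locally conformal to a Bochner-flat K\"ahler surface, or locally conformal to a Chern-flat surface, or else belongs to a fourth explicit family, built from holomorphic null curves in the three-dimensional quadric. The classification of self-dual Einstein Hermitian metrics by Apostolov and Gauduchon corresponds to the second family.
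\end{abstract}

\maketitle

\section*{Introduction}

This paper determines the local form of all Hermitian surfaces $(M,g,J)$ which are {\it self-dual}, i.e.\ whose Weyl tensor $W^-$ vanishes for the orientation defined by $J$.

The problem of classifying these surfaces was posed by B.-Y.~Chen, see \cite{Ko}. It has been solved under each of the following additional hypotheses:
\begin{enumerate}
\item[(i)] $g$ is {\it Einstein}. The local classification is the main theorem of Apostolov and Gauduchon \cite{AG}. By results of Derdzi\'nski \cite{De}, $g$ is then conformally flat or conformal to a K\"ahler metric.
\smallskip
\item[(ii)] $g$ is {\it K\"ahler}. Self-duality then amounts to the vanishing of the Bochner tensor, and the local classification is due to Bryant \cite{Br}; see also \cite{AG,ACG}.
\smallskip
\item[(iii)] $M$ is {\it compact}. The classification is due to Apostolov, Davidov and Mu\v{s}karov \cite{ADM}.
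\end{enumerate}

In all three situations the self-dual Weyl tensor $W^+$ is {\it degenerate}: two of its eigenvalues coincide. This need not be so in general. The spectrum of $W^+$ is governed by two objects, the conformal scalar curvature $\kappa$ and the self-dual part $\dd\theta^+$ of the differential of the Lee form, and $W^+$ is degenerate exactly when $\dd\theta^+=0$. We show that the vanishing or non-vanishing of these two objects divides self-dual Hermitian surfaces into four classes, each of which can be written down (Theorem~\ref{main}):
\begin{enumerate}
\item[(I)] conformally flat surfaces;
\smallskip
\item[(II)] surfaces locally conformal to self-dual K\"ahler surfaces;
\smallskip
\item[(III)] surfaces locally conformal to $|e^1|^2+|e^2|^2$, for a holomorphic coframe $e^1,e^2$;
\smallskip
\item[(IV)] surfaces which, on a dense open subset, are locally conformal to
\begin{equation}\label{model}
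|\dd\zeta|^2+\frac{|\varpi|^2}{2b\,(a+|\tau|^2)},\qquad
\varpi=\dd\tau-a\,\dd\bz-\tau\Big(\tau+\frac{a_\zeta}{a}\Big)\dd\zeta .
\end{equation}
Here $\dd\zeta$ and $\varpi$ are of type $(1,0)$, and $a,b$ are nowhere vanishing real functions of $\zeta$ which solve the Toda system
\begin{equation}\label{toda}
(\log|a|)_{\zeta\bz}=b-2a,\qquad (\log|b|)_{\zeta\bz}=a-b .
\end{equation}
\end{enumerate}

Class (II) is, up to conformal change, the subject of \cite{AG} and of the four-dimensional part of \cite{Br}. The metrics of class (III) are the Chern-flat ones \cite{Bo}, and are known to be self-dual, cf.\ \cite{BG,CN}. We have not found class (IV) in the literature. It depends on an arbitrary holomorphic function of one variable, and has a simple geometric model. Take the tangent developable of a holomorphic null curve in the quadric $Q^3\subset\C P^4$, restrict the Fubini--Study metric to it, and double this metric in the direction orthogonal to the rulings.

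The main point is that the list is complete. Since the solutions depend on arbitrary functions, the differential system is not of finite type, and we replace its prolongation by an algebraic argument. The complexification of $M$ carries two foliations by totally null surfaces. Foliations of this kind were studied by Dunajski and West \cite{DW} and by Calderbank \cite{Ca} when the leaf space inherits a projective structure, which is the case $S=0$ in our notation. When $S\neq0$, each leaf carries a pencil of foliations by curves with polynomial first integrals. These integrals are algebraically dependent, and the theory of rational surfaces then leaves only one possibility.

\smallskip
The paper is organized as follows.

Section 1 sets up the structure equations and the Bianchi identities.

Section 2 states the classification and shows that every self-dual Hermitian surface belongs to one of the four classes. Sections 2.1 and 2.2 lead to classes (II) and (III), and Sections 2.3--2.5 to class (IV).

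In Section 3 we verify that the metrics (\ref{model}) are self-dual, and relate them to null curves.

Section 4 completes the proof of Theorem~\ref{main} and draws two consequences. In the non-conformally-flat case, the Einstein condition of \cite{AG} amounts, up to conformal change, to the degeneracy of $W^+$, and $\dd\theta$ is always the real part of a holomorphic $2$-form.

\section{Hermitian structures, Weyl connections and self-duality}

\subsection{The canonical Weyl connection}

Throughout, $(M,g,J)$ is a connected Hermitian surface, oriented by $J$, with K\"ahler form $F$. The {\it Lee form} $\theta$ is defined by $\dd F=-2\theta\w F$. The {\it canonical Weyl connection} $\na$ is the unique torsion-free connection which preserves $J$ and the conformal class $[g]$. It satisfies $\na g=-2\theta\otimes g$, and its scalar curvature is denoted by $\kappa$. The form $\dd\theta^+$ is the $J$-anti-invariant part of $\dd\theta$, and the eigenvalues of $W^+$ are
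\begin{equation}\label{spec}
-\frac{\kappa}{12},\qquad \frac{\kappa}{24}\pm\frac18\big(\kappa^2+32|\dd\theta^+|^2\big)^{\frac12}.
\end{equation}
For these facts see \cite{AG0} and \cite[Sec.~1]{AG}.

\begin{Lemma}\label{analytic}
If $W^-=0$, then $[g]$ is real-analytic in the holomorphic coordinates of $J$.
\end{Lemma}

\begin{proof}
By the twistor construction \cite{AHS}, $[g]$ is real-analytic in a suitable atlas. Since $J$ is integrable, it is a pseudo-holomorphic section of the bundle of positive orthogonal complex structures \cite{ES}. In a fibre coordinate $j$ this reads $Z_1j=\Phi_1$, $Z_2j=\Phi_2$, where $Z_1,Z_2$ is a unitary frame of $T^{0,1}M$, and where $Z_i,\Phi_i$ depend analytically on the point and on $j,\bar\jmath$. Applying $\bar Z_i$ and summing gives a quasilinear elliptic system with analytic coefficients. By \cite{Mo}, $J$ is analytic, and therefore so are its holomorphic functions.
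\end{proof}

In particular, a conformally covariant tensor built from $(g,J)$ either vanishes identically or is non-zero on a dense open set. We use this without further mention.

\subsection{The curvature of a self-dual Hermitian surface}

Write $g=|e^1|^2+|e^2|^2$ with $e^1,e^2$ of type $(1,0)$, and put $\tilde e^1=-\bar e^2$, $\tilde e^2=\bar e^1$. The connection $\na$ is given by an $\mathfrak{su}(2)$-valued $1$-form $\omega$ and a complex $1$-form $\gamma$, with $\gamma+\bar\gamma=2\theta$:
\begin{equation}\label{struct}
\dd e^i=-\omega^i_j\w e^j-\gamma\w e^i,\qquad
\dd\tilde e^i=-\omega^i_j\w\tilde e^j-\bar\gamma\w\tilde e^i .
\end{equation}
The two coframes identify $T^{1,0}M$ and $T^{0,1}M$ with $\C^2$, whose standard basis is $\epsilon_1,\epsilon_2$. Put $[uv]=u^1v^2-u^2v^1$, so that $2g(u,v)=[uv]$ for $u\in T^{1,0}M$, $v\in T^{0,1}M$.

Let $\Omega=\dd\omega+\omega\w\omega$. The curvature of $\na$ is $R=\Omega+\dd\gamma$ on $T^{1,0}M$ and $\tilde R=\Omega+\dd\bar\gamma$ on $T^{0,1}M$. The first Bianchi identity says that $\Omega$ is of type $(1,1)$, that
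$$\dd\gamma=\varphi\,e^1\w e^2+A,\qquad \dd\bar\gamma=\bar\varphi\,\bar e^1\w\bar e^2+B$$
with $A,B$ of type $(1,1)$, and that, for $u\in T^{1,0}M$ and $v\in T^{0,1}M$, the expression $R(u,v)\pi$ is symmetric in $(u,\pi)$ and $\tilde R(u,v)\pi$ is symmetric in $(v,\pi)$. Since $\Omega$ is the curvature of $\Lambda^-M$, the tensor $W^-$ is represented by the binary quartic $[\Omega(\pi,\pi)\pi,\pi]$.

We regard symmetric tensors as homogeneous polynomials $P(\pi)$ on $\C^2$. For a quadratic $P$, its polarization is $P(u,v)$, and $P_{ij}=P(\epsilon_i,\epsilon_j)$. A polynomial of {\it weight} $(p,q)$ is differentiated by
$$\na P=\dd P-(\omega\pi)\cdot\partial_\pi P-(p\gamma+q\bar\gamma)P .$$
We write $\na_u$, resp.\ $\tna_u$, for the derivative along the vector of type $(1,0)$, resp.\ $(0,1)$, with components $u$. It raises $p$, resp.\ $q$, by one. Iterated derivatives are tensorial, so that
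\begin{equation}\label{ricci}
\begin{split}
[\na_u,\na_{u'}]P&=-p\,\varphi\,[uu']\,P,\\
[\na_u,\tna_v]P&=-(\Omega(u,v)\pi)\cdot\partial_\pi P-(pA+qB)(u,v)\,P .
\end{split}
\end{equation}
Define
$$DP=(\na_\pi P)(\pi),\qquad \delta P=(\na_{\epsilon_1}\partial_{\pi^2}-\na_{\epsilon_2}\partial_{\pi^1})P,$$
and define $\tD,\tde$ in the same way from $\tna$. If $P$ has degree $n$, then
\begin{equation}\label{CG}
(n+1)\na_uP=u\cdot\partial_\pi(DP)+[u\pi]\,\delta P .
\end{equation}
Complex conjugation acts by $P^*(\pi)=\overline{P(-\bar\pi^2,\bar\pi^1)}$. Up to sign, it exchanges $D$ with $\tD$ and $\delta$ with $\tde$. The function $\varphi$ has weight $(2,0)$.

\begin{Lemma}\label{curv}
Suppose $W^-=0$. There are quadratic polynomials $S$ and $T=S^*$ and a real function $k$, all of weight $(1,1)$, such that
\begin{equation}\label{R}
\begin{split}
R(u,v)\pi&=S(v,\pi)u+S(u,v)\pi+T(u,\pi)v+k\big([v\pi]u+[vu]\pi\big),\\
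\tilde R(u,v)\pi&=S(v,\pi)u+T(u,v)\pi+T(u,\pi)v+k\big([u\pi]v+[uv]\pi\big),\\
2A(u,v)&=(3S+T)(u,v)-3k[uv],\\
2B(u,v)&=(S+3T)(u,v)+3k[uv].
\end{split}
\end{equation}
Moreover $\kappa=-24k$, and
\begin{equation}\label{bianchi}
\begin{gathered}
DS=0,\qquad \tD\varphi=-\delta S-\delta T,\\
6Dk=\delta S+3\delta T,\qquad 6\tD k=3\tde S+\tde T .
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
The tensors $R(u,v)\pi$ which are symmetric in $(u,\pi)$ form a space of dimension $12=5+3+3+1$. The first summand is $W^-$, and the first line of (\ref{R}) parametrizes the other three. Taking the trace gives $A$. The symmetry of $\tilde R=R+B-A$ determines $B$ uniquely, and the stated formulae satisfy it because $[uv]\pi+[v\pi]u+[\pi u]v=0$. From $B=\bar A$ we get $T=S^*$ and $\bar k=k$. By ${\rm U}(2)$-invariance $\kappa$ is a universal multiple of $k$, and the constant is read off from $\C P^2$.

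Since $\tilde R$ has no $(2,0)$-part, the second Bianchi identity says that $(\na_u\tilde R)(u',v)$ is symmetric in $(u,u')$. Now
\begin{equation}\label{vRv}
[v,\tilde R(u,v)v]=S(v,v)[vu],
\end{equation}
so $(\na_uS)(v,v)[vu']$ is symmetric in $(u,u')$. Taking $u=v$ gives $DS=0$. Finally, the $(2,1)$-parts of $\dd\dd\bar\gamma=0$ and $\dd\dd\gamma=0$, and the $(1,2)$-part of $\dd\dd\gamma=0$, read
$$\delta S+3\delta T-6Dk=0,\quad 4\tD\varphi+3\delta S+\delta T+6Dk=0,\quad 3\tde S+\tde T-6\tD k=0.\qedhere$$
\end{proof}

By (\ref{R}), $\dd\theta^+={\rm Re}(\varphi\,e^1\w e^2)$, while the $(1,1)$-part of $\dd\theta$ is represented by
$$f=S+T .$$
Also $\Omega(\pi,\pi)\pi=\frac12f\,\pi$. Hence, for $P$ of degree $n$ and weight $(p,q)$,
\begin{equation}\label{DD}
[D,\tD]P=-\tfrac12\big((3p+q+n)S+(p+3q+n)T\big)P .
\end{equation}

\section{Self-dual Hermitian 4-manifolds}

The classification reads as follows.

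\begin{theo}\label{main}
Let $(M,g,J)$ be a connected Hermitian surface with $W^-=0$. Then exactly one of the following holds.
\begin{enumerate}
\item[(I)] $\kappa\equiv0$ and $\dd\theta^+\equiv0$. The metric is conformally flat.
\smallskip
\item[(II)] $\kappa\not\equiv0$ and $\dd\theta^+\equiv0$. Then $\dd\theta=0$, so that near every point $g$ is conformal to a self-dual K\"ahler metric.
\smallskip
\item[(III)] $\kappa\equiv0$ and $\dd\theta^+\not\equiv0$. Near every point $g$ is conformal to $|e^1|^2+|e^2|^2$, where $e^1,e^2$ are holomorphic $1$-forms.
\smallskip
\item[(IV)] $\kappa\not\equiv0$ and $\dd\theta^+\not\equiv0$. Near every point of a dense open subset, $([g],J)$ is given by {\rm(\ref{model})} for a solution $(a,b)$ of {\rm(\ref{toda})}.
\end{enumerate}
Conversely, every holomorphic coframe defines a self-dual metric with $\kappa=0$, and every solution of {\rm(\ref{toda})} defines, on the set where $b(a+|\tau|^2)>0$, a self-dual Hermitian structure of class {\rm(IV)}.
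\end{theo}

In the rest of this section we assume $W^-=0$.

\subsection{The degenerate case}

\begin{prop}\label{deg}
If $\varphi\equiv0$, then $k\equiv0$ or $\dd\theta\equiv0$.
\end{prop}

\begin{proof}
By (\ref{bianchi}) we have $\delta f=0$, and so $\tde f=0$ by conjugation. Thus $\delta S=-3Dk$ and $\tde S=3\tD k$, and (\ref{CG}) gives
\begin{equation}\label{naS}
\na_uS=-[u\pi]\,Dk .
\end{equation}
The first identity in (\ref{ricci}) then shows that $[u'\pi]\na_uDk$ is symmetric in $(u,u')$. Taking $u=\pi$ we get $D^2k=0$.

The second identity in (\ref{ricci}), together with (\ref{R}), gives
$$[\na_u,\tna_v]S=-v\cdot\partial_\pi\big(f(u,\pi)S\big)-2k[v\pi]S(u,\pi)-k[uv]S .$$
Apply $\partial_{v^1}\partial_{\pi^2}-\partial_{v^2}\partial_{\pi^1}$ and then put $u=\pi$. The three terms on the right give $0$, $-6kS$ and $2kS$. On the left we use $\tde S=3\tD k$ and (\ref{naS}). The result is
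$$3D\tD k+\tD Dk=-4kS .$$
Since $[D,\tD]k=-2fk$ by (\ref{DD}), it follows that
\begin{equation}\label{DDk}
\tD Dk=\tfrac12k(S+3T).
\end{equation}
Now apply $D$ to (\ref{DDk}). By $D^2k=0$ and (\ref{DD}), the left-hand side becomes $-(4S+3T)Dk$. As $DS=0$, the right-hand side becomes $\frac12(S+3T)Dk+\frac32kDf$. Hence $kDf+3fDk=0$, and so $D(k^3f)=0$. By conjugation $\tD(k^3f)=0$. Using (\ref{DD}) once more,
$$0=[D,\tD](k^3f)=-9k^3f^2 .$$
Thus $k\equiv0$ or $f\equiv0$.
\end{proof}

\subsection{The Chern-flat case}

\begin{prop}\label{chern}
If $\varphi\not\equiv0$ and $S\equiv0$, then $k\equiv0$, and near every point $[g]$ contains a metric with a holomorphic unitary coframe. Conversely, any such metric has $W^-=0$ and $k=0$.
\end{prop}

\begin{proof}
Here $T=0$, so $\na k=0$ by (\ref{bianchi}), and $\varphi k=0$ by (\ref{ricci}). Hence $k=0$. By (\ref{R}), $\Omega=0$, and we may choose the coframe so that $\omega=0$. Since $\dd\gamma$ has no $(0,2)$-part, locally $\gamma^{0,1}=\bar\partial\chi$ for some function $\chi$. By (\ref{struct}) the forms $\exp(\chi)e^i$ are holomorphic.

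Conversely, if $e^1,e^2$ are holomorphic, there is a unique holomorphic $1$-form $\gamma$ with $\dd e^i=-\gamma\w e^i$ for $i=1,2$. Then (\ref{struct}) holds with $\omega=0$, so that $\Omega=0$ and $A=B=0$.
\end{proof}

\subsection{Polynomial integrals of a pencil of foliations}

Let $X$ be a connected complex surface with a holomorphic coframe $\vartheta_0,\vartheta_1$, and put $\vartheta(\la)=\vartheta_0+\la\vartheta_1$. An {\it integral of weight $n$} is a polynomial $P$ in $\la$, of degree at most $n$, with holomorphic coefficients on $X$, such that $\dd P\w\vartheta(\la)=0$. Then $\dd P=\hat P\,\vartheta(\la)$ for a polynomial $\hat P$ of degree at most $n-1$. We view $P$ and $\hat P$ as sections of $\cO(n)$ and $\cO(n-1)$ over $\PP^1$, so that $\la=\infty$ may be a root. We call $P$ {\it non-constant} if $\dd P\not\equiv0$.

The dimension count in the next proof is the classical one of Poincar\'e, Siegel and Andreotti \cite{An}. For related results on neighbourhoods of rational curves see \cite{FL,Lv}.

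\begin{Lemma}\label{luroth}
Let $P,P'$ be integrals of weights $n,n'$, with $P$ non-constant. On some non-empty open subset of $X$ there is a non-constant integral $c$, of weight $\ell\ge1$, such that
$$P=\sum_jp_j(\la)c^j,\qquad P'=\sum_jp'_j(\la)c^j,$$
where $p_j,p_j'$ are polynomials with constant coefficients, of degrees at most $n-j\ell$ and $n'-j\ell$.
\end{Lemma}

\begin{proof}
Take coordinates $z_0,z_1$ centred at a point, with $\vartheta_i=\dd z_i$ at that point. If an integral of weight $K$ vanishes there to order exactly $j$, its leading term is $p(\la)(z_0+\la z_1)^j$ with $\deg p\le K-j$. So the integrals of weight $K$ form a space of dimension at most $\frac12(K+1)(K+2)$. The number of monomials $\la^iP^jP'^l$ with $i+nj+n'l\le K$ grows like $K^3$. Hence $\la,P,P'$ satisfy a polynomial relation.

Let $V$ be the total space of $\cO(n)\oplus\cO(n')$. The image of the map $(\la,P,P'):X\times\PP^1\to V$ is therefore Zariski dense in an irreducible algebraic surface. Let $Y$ be a resolution of the closure of this surface in the projective completion of $V$. It comes with a morphism $\la:Y\to\PP^1$. Our map lifts to a meromorphic map $X\times\PP^1\dashrightarrow Y$. The indeterminacy set has dimension at most one, so it projects to a proper analytic subset of $X$. After shrinking $X$, the lift is holomorphic. We obtain a family of sections $L_z$, $z\in X$, of $\la:Y\to\PP^1$, near which $P$ and $P'$ are regular.

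Fix $z$ with $\hat P(z)\ne0$, and let $L=L_z$ and $\ell=L\cdot L$. A generic vector $u\in T_zX$ defines a non-zero section of the normal bundle of $L$. This section vanishes where $\vartheta(\la)(u)=0$, because the lift is constant along the leaves of $\vartheta(\la)$. Thus $\ell\ge1$.

A projective surface containing a smooth rational curve of positive self-intersection is rational \cite[V.4.3]{BHPV}. So $H^1(Y,\cO_Y)=0$, and every section of $\cO_Y(L)|_L=\cO(\ell)$ extends to $Y$. Consequently $|L|$ defines a morphism $\Psi:Y\to\PP^{\ell+1}$ which embeds a neighbourhood of $L$. The image $\Psi(L)$ is a rational normal curve in a hyperplane, and the preimage of this hyperplane is $L$. A general fibre of $\la$ is irreducible and meets $L$ once, so $\Psi$ maps it onto a line.

On a general fibre $P$ is non-constant, and so has a pole. The polar divisor of $P$ therefore has a component which meets all fibres. This component is disjoint from $L$, so $\Psi$ contracts it to a point outside the hyperplane. All the above lines pass through this point. Hence $\Psi(Y)$ is the cone over $\Psi(L)$.

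The cone minus its vertex is the total space of $\cO(\ell)$. We have thus identified, over $\PP^1$, a neighbourhood of $L$ with a neighbourhood of the zero section of $\cO(\ell)$. Let $c$ be the fibre coordinate. Its pull-back to $X\times\PP^1$, near $\{z\}\times\PP^1$, is an integral of weight $\ell$. The Taylor coefficients of $P$ and $P'$ with respect to $c$ are holomorphic sections of $\cO(n-j\ell)$ and $\cO(n'-j\ell)$ over $\PP^1$. This gives the required expressions.
\end{proof}

\subsection{The remaining case: a holomorphic foliation}

\begin{prop}\label{fol}
Suppose $\varphi\not\equiv0$ and $S\not\equiv0$. Then, near every point of a dense open subset of $M$, the quadratic form $S$ on $T^{1,0}M$ has distinct roots, and one of them is a holomorphic line subbundle $\cF\subset T^{1,0}M$.
\end{prop}

\begin{proof}
By Lemma~\ref{analytic} we may complexify. Near a point of $M$, we replace holomorphic coordinates $(z,\bar z)$ by independent variables $(z,w)$ in a product $X\times X'$ of polydiscs. Then $T^{1,0}=TX$ and $T^{0,1}=TX'$. No open subset of $M$ lies in a proper analytic subset of $X\times X'$. So, by moving the base point slightly within $M$ and shrinking, we can make finitely many non-zero holomorphic tensors nowhere vanishing. We do this first for $\varphi$ and $S$. We call $X\times\{w\}$ a {\it leaf}, and write $\dd_X$ for the differential along the leaves.

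\smallskip
{\it Step 1: two integrals.} Let $(x,y)$ be any coordinates on $X'$. Put $v_\la=\partial_x+\la\partial_y$ and $\vartheta(\la)=g(\cdot,v_\la)|_{TX}$. This defines a pencil on each leaf. As $\na$ is torsion-free and preserves $TX$ and $TX'$, mixed covariant derivatives of coordinate vector fields vanish. In particular
$$\dd_X\vartheta_i=-2\theta|_{TX}\w\vartheta_i .$$
If $c$ were a non-constant integral of weight $1$ on an open subset of a leaf, the forms $\hat c\,\vartheta_i$ would be closed there. We would get $2\theta|_{TX}=\dd_X\log\hat c$, and so $\varphi=0$. Therefore:
\begin{equation}\label{nolinear}
\text{no open subset of a leaf has a non-constant integral of weight }1.
\end{equation}

The geodesics of $\na$ in $\{z\}\times X'$ solve $y''=H(z,x,y,y')$, where
$$H=-(\dd x\w\dd y)(v_\la,\na_{v_\la}v_\la)$$
is a cubic polynomial in $\la$. Differentiating along $u\in TX$ replaces $\na_{v_\la}v_\la$ by $\tilde R(u,v_\la)v_\la$. By (\ref{vRv}), $H$ is thus an integral of weight $3$, and $\hat H$ is a nowhere vanishing multiple of $S(v_\la,v_\la)$.

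Let $Z=\partial_x+\la\partial_y+H\partial_\la$ be the geodesic spray. Since $\na$ is conformal and $\na_{v_\la}v_\la+H\partial_y$ is a multiple of $v_\la$, the form $Z\vartheta(\la)$ is a multiple of $\vartheta(\la)$. It follows that $\dd_X(ZH)=Z(\dd_XH)+H_\la\dd_XH$ is also a multiple of $\vartheta(\la)$. Hence
$$Q=ZH=H_x+\la H_y+HH_\la$$
is an integral of weight $5$. Its $\la^5$-coefficient is $3H_3^2$, where $H_3$ is the $\la^3$-coefficient of $H$.

\smallskip
{\it Step 2: reduction to an integral of weight $2$.} Apply Lemma~\ref{luroth} to $H$ and $Q$ on a leaf. Then $\ell\le3$, and $\ell\ne1$ by (\ref{nolinear}). If $\ell=3$, we may take $c=H$, and $Q=q_0+q_1H$ with $\deg q_0\le5$ and $\deg q_1\le2$. Comparing the coefficients of $\la^5$ shows that $H_3$ is constant on the leaf. We then replace $c$ by $H-H_3\la^3$, which has weight $2$. So in every case there is, on an open subset of the leaf, an integral $c$ of weight $2$ with
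\begin{equation}\label{HQ}
H=p_0+p_1c,\qquad Q=q_0+q_1c+q_2c^2 .
\end{equation}

Thus $\hat H=p_1\hat c$, and the root of $p_1$ in $\PP^1$ is a root of $\hat H$ which is constant on the leaf. The root of $\hat c$ is not constant. Indeed, if it were equal to $\la_0$, then $(c-c|_{\la=\la_0})/(\la-\la_0)$ would contradict (\ref{nolinear}); for $\la_0=\infty$, subtract the $\la^2$-term of $c$ instead.

After shrinking, the two roots of $\hat H$ are therefore distinct and holomorphic. On each leaf exactly one of them is constant, and by analyticity it is always the same one. It defines a line field on $X'$. Choose $(x,y)$ so that this line field is spanned by $\partial_y$. The constant root is then $\la=\infty$, and $H_3$ depends on $w$ only. We denote the other root by $\mu$, and may assume that $\dd_X\mu$ has no zero.

Apply (\ref{HQ}) in these coordinates. Now $p_1$ is constant, and we can take $c=H-H_3\la^3$. By the identity theorem, the expression for $Q$ holds on the whole leaf. By interpolation at three fixed points of $X$, the $q_j$ depend holomorphically on $w$ near the base point.

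\smallskip
{\it Step 3: an algebraic relation.} Differentiate $\dd_Xc=\hat c\,\vartheta(\la)$ and put $\la=\mu$. This gives $\dd_X\mu\w\vartheta(\mu)=0$. If $c_2$ is the $\la^2$-coefficient of $c$, then $\dd_Xc_2$ is a non-zero multiple of $\vartheta_1$. So $(x,y,\mu,c_2)$ are coordinates on $X\times X'$.

Since $\dd_X(c(\mu))=c_\la(\mu)\dd_X\mu$, there is a holomorphic function $h(x,y,\la)$ such that $c(\mu)=h(x,y,\mu)$ and $c_\la(\mu)=h_\la(x,y,\mu)$. Putting $t=\la-\mu$, we can write
$$G:=c-h=Nt^2-h_3t^3-h_4t^4-\cdots,$$
where the $h_j$ are the Taylor coefficients of $h$ at $\la=\mu$, and $N=c_2-h_2$. Then $(x,y,\mu,N)$ are also coordinates.

Let $\cO$ be the ring of germs of holomorphic functions of $(x,y,\mu)$; it contains the $h_j$. We have $h_3\ne0$ in $\cO$. Otherwise $h$ would be quadratic in $\la$, and $\sqrt N(\la-\mu)$ would contradict (\ref{nolinear}).

Write $H=\check h+G$, with $\check h=H_3\la^3+h$. The expression (\ref{HQ}) for $Q=ZH$ becomes $ZG=F_0+F_1G+F_2G^2$, where the $F_j$ are functions of $(x,y,\la)$. Both $G$ and $ZG$ vanish at $\la=\mu$, so $F_0=0$. Thus
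\begin{equation}\label{ZG}
ZG=F_1G+O(t^4).
\end{equation}

In what follows $\partial_x,\partial_y$ are taken at fixed $z$. Put $\partial_0=\partial_x+\mu\partial_y$ and $m=\partial_y\mu$, so that $[\partial_0,\partial_y]=-m\partial_y$. The symbol $\cP_i$ stands for any polynomial in $m$ of degree at most $i$ with coefficients in $\cO$. For $G=\sum G_jt^j$ we have
$$ZG=\sum_j(\partial_0G_j+t\,\partial_yG_j)t^j+\Big(\sum_jjG_jt^{j-1}\Big)\big(\check h+G-\partial_0\mu-tm\big).$$
The coefficient of $t$ in (\ref{ZG}) gives $\partial_0\mu=\check h(x,y,\mu)$. Hence $\partial_0$ preserves $\cO$, and
\begin{equation}\label{d0m}
\partial_0m=\partial_y\partial_0\mu-m^2=-m^2+\cP_1 .
\end{equation}
The coefficients of $t^2$ and $t^3$ give, for some $\varepsilon\in\cO$,
\begin{equation}\label{dN}
\partial_0N=(2m+\varepsilon)N,\qquad \partial_yN=-2N^2-3h_3m+\cP_0N+\cP_0 .
\end{equation}
By (\ref{d0m}) and (\ref{dN}),
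\begin{align*}
\partial_0\partial_yN&=-4N^2(2m+\varepsilon)+3h_3m^2+N\cP_1+\cP_1,\\
\partial_y\partial_0N-m\,\partial_yN&=2N\partial_ym-2N^2(m+\varepsilon)-3h_3m^2+N\cP_1+\cP_1 .
\end{align*}
The left-hand sides are equal, whence
\begin{equation}\label{dym}
\partial_ym=-(3m+\varepsilon)N+\cP_1+(3h_3m^2+\cP_1)N^{-1}.
\end{equation}
In the same way, $\partial_0\partial_ym=\partial_y\partial_0m-m\,\partial_ym$ reads
\begin{equation}\label{d0dym}
(\partial_0+3m+\cP_0)\,\partial_ym=\cP_2 .
\end{equation}
Now (\ref{d0m}) and (\ref{dN}) show that, for $o\in\cO$,
\begin{equation}\label{lead}
\partial_0(o\,N^jm^i)=N^j\big((2j-i)\,o\,m^{i+1}+\cP_i\big).
\end{equation}
Substituting (\ref{dym}) into (\ref{d0dym}) and multiplying by $N$, we obtain
\begin{equation}\label{rel}
3h_3m^3=\cP_2+N\cP_2+N^2\cP_2 .
\end{equation}

\smallskip
{\it Step 4: $m$ does not depend on $N$.} Let $\cK$ be the fraction field of $\cO$. The polynomial relations over $\cK$ between the functions $N$ and $m$ form a prime ideal in a polynomial ring in two variables. It is non-zero by (\ref{rel}). It is not maximal, since $N$ is transcendental over $\cK$. So it is generated by one irreducible polynomial $\Pi$. As $\Pi$ divides (\ref{rel}) and $h_3\ne0$, we can normalize it so that
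$$\Pi=m^d+\text{terms of lower degree in }m,\qquad d\ge1 .$$

Formulae (\ref{d0m}) and (\ref{dN}) extend $\partial_0$ to a derivation of the polynomial ring which preserves the ideal. It does not raise the degree in $N$, and raises the degree in $m$ by at most one. Hence $\partial_0\Pi=(\beta_1m+\beta_0)\Pi$ with $\beta_0,\beta_1\in\cK$. The coefficient of $m^{d+1}$ gives $\beta_1=-d$.

Suppose that, for some $j>0$, the coefficient of $N^j$ in $\Pi$ is non-zero, of degree $i<d$ in $m$. By (\ref{lead}) we would have $2j-i=-d$, which is impossible. Therefore $\Pi$ does not involve $N$. So $m$ is algebraic over $\cK$, and is a function of $(x,y,\mu)$ only.

The same is then true of $\partial_x\mu=\partial_0\mu-\mu m$. It follows that $\partial_x\dd_X\mu$ and $\partial_y\dd_X\mu$ are multiples of $\dd_X\mu$. The line field $\cF=\ker\dd_X\mu=\ker\vartheta(\mu)$ on $X$ is thus independent of $w$, i.e.\ it is a holomorphic line field on $M$. It is spanned by the vector with the same components as $v_\mu$, so it is a root of $S$.
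\end{proof}

\subsection{The remaining case: integration}

\begin{prop}\label{normal}
Suppose $\varphi\not\equiv0$ and $S\not\equiv0$. Then, near every point of a dense open subset of $M$, the structure $([g],J)$ is given by {\rm(\ref{model})} and {\rm(\ref{toda})}.
\end{prop}

\begin{proof}
We work where $\varphi\ne0$ and Proposition~\ref{fol} applies, and choose the coframe so that $\cF=\ker e^2$. Then $S_{11}=0$ and $s:=S_{12}\ne0$.

\smallskip
{\it Step 1: the structure equations.} As $\cF$ is holomorphic, $\dd e^2\equiv0$ modulo $e^2$, so $\omega^2_1$ is of type $(1,0)$. The $(\pi^1)^3$-coefficient of $DS=0$ shows that $\omega^2_1$ has no $e^1$-component. Thus $\omega^2_1=\alpha e^2$ for a function $\alpha$. With $\gamma'=\gamma+\omega^1_1$ and $\gamma''=\gamma+\omega^2_2$, we have
\begin{equation}\label{de}
\dd e^1+\gamma'\w e^1=\bar\alpha\,\bar e^2\w e^2,\qquad \dd e^2+\gamma''\w e^2=\alpha\,e^1\w e^2 .
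\end{equation}
Put $\na\alpha=\dd\alpha-\alpha\gamma'$. Then
\begin{equation}\label{Om21}
\Omega^2_1=(\na\alpha+\alpha^2e^1)\w e^2 .
\end{equation}
By (\ref{R}), the $e^1\w\bar e^1$-coefficient of $\Omega^2_1$ is $T_{11}$, which therefore vanishes. Since $T=S^*$, we conclude that
$$S=2s\,\pi^1\pi^2,\qquad T=2t\,\pi^1\pi^2,\qquad t=-\bar s .$$

From now on, subscripts $1,2,\bar1,\bar2$ denote the components of the covariant differential of a function in the basis $e^1,e^2,\bar e^1,\bar e^2$. Equations (\ref{R}) and (\ref{Om21}) give
\begin{align}
\na\alpha&=-\alpha^2e^1+\alpha_2e^2+(k-s-t)\bar e^1,\label{dalpha}\\
\dd\gamma'&=\varphi\,e^1\w e^2+2(s-k)\,e^1\w\bar e^1-(s+t+k+|\alpha|^2)\,e^2\w\bar e^2,\label{dg1}\\
\dd\gamma''&=\varphi\,e^1\w e^2+(s+t-k)\,e^1\w\bar e^1-(2s+2k-|\alpha|^2)\,e^2\w\bar e^2.\label{dg2}
\end{align}
The equation $DS=0$ reads $s_1=\alpha s$, $s_2=0$. We also have
$$\delta S=6\alpha s\,\pi^1,\quad \delta T=2(t_1+2\alpha t)\pi^1-2t_2\pi^2,\quad \tD\varphi=-\varphi_{\bar2}\pi^1+\varphi_{\bar1}\pi^2,$$
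so that (\ref{bianchi}) yields
\begin{equation}\label{b2}
k_2=-t_2,\qquad \varphi_{\bar1}=2t_2,\qquad \varphi_{\bar2}=6\alpha s+2t_1+4\alpha t .
\end{equation}

We now differentiate once more, using (\ref{de}). The $e^1\w e^2$-component of $\dd^\na\na s=-2s\,\dd\theta$ gives
$$\alpha_2=\varphi .$$
The components of $\dd^\na\na\alpha=-\alpha\,\dd\gamma'$ along $e^1\w e^2$, $e^2\w\bar e^1$ and $e^2\w\bar e^2$ then give
$$\varphi_1=-4\alpha\varphi,\qquad \varphi_{\bar1}=(k-s-t)_2,\qquad \varphi_{\bar2}=-2\alpha(s+t).$$
Comparing with (\ref{b2}), we find $t_2=0$ and $t_1=-\alpha(4s+3t)$. The $e^1\w e^2$-component of $\dd^\na\na t=-2t\,\dd\theta$ is now $\varphi(4s+3t)=-\varphi t$. Hence $t=-s$, and $s$ is real. Finally, the $e^1\w\bar e^1$-component of $\dd^\na\na\varphi=-\varphi(\dd\gamma'+\dd\gamma'')$ is $4k\varphi=-(2s-3k)\varphi$. Hence
\begin{equation}\label{k2s}
k=-2s .
\end{equation}

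\smallskip
{\it Step 2: invariant forms.} Since $\alpha_2=\varphi\ne0$, we may restrict to the dense set where $\alpha\ne0$. Put
$$\eta=\alpha e^1,\qquad \nu=\frac{\varphi}{\alpha}e^2,\qquad \Theta=s\,e^2\w\bar e^2,\qquad r=\frac{|\alpha|^2}{s}.$$
By Step 1,
$$\frac{\na\alpha}{\alpha}=-\eta+\nu-\frac2r\bar\eta,\qquad \frac{\na s}{s}=\eta+\bar\eta,\qquad \frac{\na\varphi}{\varphi}\equiv-4\eta\ \ {\rm mod}\ e^2 .$$
Together with (\ref{de}) and (\ref{dg2}), this gives
\begin{align*}
\frac{\dd r}{r}&=-2\Big(1+\frac1r\Big)(\eta+\bar\eta)+\nu+\bar\nu, &
\dd\eta&=\Big(\nu-\frac2r\bar\eta\Big)\w\eta-r\Theta,\\
\dd\nu&=\Big(\frac2r\bar\eta-2\eta\Big)\w\nu, &
\dd\Theta&=2(\eta+\bar\eta)\w\Theta,\\
\dd\gamma''&=\eta\w\nu+\frac2r\eta\w\bar\eta+(2+r)\Theta . &&
\end{align*}
As $\nu\ne0$, the first equation shows that $r\ne-1$ on a dense set, to which we restrict. In terms of
$$E=-2\Big(1+\frac1r\Big)\eta,\qquad \nu_0=\frac{r\nu}{1+r},\qquad \Theta_0=(1+r)\Theta,$$
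the system becomes
\begin{equation}\label{sys}
\begin{aligned}
\frac{\dd r}{r}&=E+\bar E+\Big(1+\frac1r\Big)(\nu_0+\bar\nu_0), &
\dd E&=\Big(\nu_0-\frac{\bar\nu_0}{r}\Big)\w E+2\Theta_0,\\
\dd\nu_0&=\Big(E+\frac{\bar\nu_0}{r}\Big)\w\nu_0, &
\dd\Theta_0&=0,\\
\dd(\gamma''-\eta)&=2\Theta_0-E\w\nu_0 . &&
\end{aligned}
\end{equation}

\smallskip
{\it Step 3: coordinates.} Let $\zeta$ be a holomorphic function with $\ker\dd\zeta=\cF$. Define $\rho,\tau,b,a$ by
$$e^2=\rho\,\dd\zeta,\qquad \nu_0=\tau\,\dd\zeta,\qquad 2\Theta_0=b\,\dd\zeta\w\dd\bz,\qquad a=\frac{|\tau|^2}{r}.$$
Then $a,b$ are real and nowhere zero, and $b$ depends only on $\zeta,\bz$ because $\Theta_0$ is closed. The equation for $\dd\nu_0$ gives
$$\frac{\dd\tau}{\tau}=E+\frac{\bar\nu_0}{r}+\Gamma\,\dd\zeta$$
for some function $\Gamma$. The equation for $\dd r$ then gives $\dd\log|a|=2\,{\rm Re}((\Gamma-\tau)\dd\zeta)$. So $a$ also depends only on $\zeta,\bz$, and $\Gamma=\tau+a_\zeta/a$. Hence $\tau E$ is the form $\varpi$ of (\ref{model}), and $(\zeta,\tau)$ are real-analytic coordinates.

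For any function $a$ of $\zeta,\bz$, direct differentiation shows that
\begin{equation}\label{dvarpi}
\dd\varpi=\Big(2\tau+\frac{a_\zeta}{a}\Big)\dd\zeta\w\varpi+\tau\big(2a+(\log|a|)_{\zeta\bz}\big)\dd\zeta\w\dd\bz .
\end{equation}
Comparing with the equation for $\dd E$, we get the first equation of (\ref{toda}).

By (\ref{de}), the form $\dd\rho/\rho+\gamma''-\eta$ is a multiple of $\dd\zeta$. Differentiate $b=2(1+r)s|\rho|^2$, using
$$\dd\log|1+r|=2\,{\rm Re}(\nu_0-2\eta),\qquad \dd\log|s|=2\,{\rm Re}(\eta+\gamma'').$$
This gives
$$(\log|b|)_\zeta\,\dd\zeta=\frac{\dd\rho}{\rho}+\gamma''-\eta+\nu_0 .$$
By (\ref{sys}), the differential of the right-hand side is $(b-a)\dd\zeta\w\dd\bz$. This is the second equation of (\ref{toda}). Finally,
$$|\alpha|^2g=|\eta|^2+rs|e^2|^2=\frac{rb}{2(1+r)}\Big(|\dd\zeta|^2+\frac{|\varpi|^2}{2b(a+|\tau|^2)}\Big).\qedhere$$
\end{proof}

\section{Self-dual Hermitian metrics attached to null curves}

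We now show that no condition beyond (\ref{toda}) is needed. Put $\Delta=a+|\tau|^2$.

\begin{prop}\label{converse}
Let $(a,b)$ solve {\rm(\ref{toda})}. On the set where $b\Delta>0$, formula {\rm(\ref{model})} defines a self-dual Hermitian structure, with
$$\dd\theta=-\tfrac12{\rm Re}(\varpi\w\dd\zeta),\qquad \kappa=\frac{24ab}{\Delta}.$$
In particular, $\kappa$ and $\dd\theta^+$ have no zero.
\end{prop}

\begin{proof}
By (\ref{dvarpi}), $J$ is integrable. By ellipticity $a,b$ are real-analytic, so we may treat $\zeta,\bz,\tau,\bar\tau$ as independent complex variables.

Consider the following linear system for five functions $\psi_0,\psi_1,\psi_2,\tilde\psi_1,\tilde\psi_0$ of $(\zeta,\bz)$:
\begin{equation}\label{lax}
\begin{aligned}
\partial_\zeta\psi_0&=\psi_1-(\log|ab|)_\zeta\,\psi_0, &\qquad \partial_{\bz}\psi_0&=0,\\
\partial_\zeta\psi_1&=\psi_2-(\log|b|)_\zeta\,\psi_1, & \partial_{\bz}\psi_1&=-a\psi_0,\\
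\partial_\zeta\psi_2&=-b\tilde\psi_1, & \partial_{\bz}\psi_2&=-b\psi_1,
\end{aligned}
\end{equation}
together with the equations obtained from the first two lines by exchanging $\zeta$ with $\bz$ and $\psi_j$ with $\tilde\psi_j$, $j=0,1$. Its compatibility conditions are $(\log|ab|)_{\zeta\bz}=-a$ and $(\log|b|)_{\zeta\bz}=a-b$, i.e.\ exactly (\ref{toda}). The quadratic form
$$q=\psi_2^2+2b\,\psi_1\tilde\psi_1+2ab\,\psi_0\tilde\psi_0$$
is constant on every solution.

Take a solution with $q=0$ and $\psi_0\tilde\psi_0\ne0$, and put $U=\psi_1+\tau\psi_0$, $\tilde U=\tilde\psi_1+\bar\tau\tilde\psi_0$. By (\ref{lax}),
$$\dd U=\psi_0\varpi+\psi_2\dd\zeta+U\big(\tau-(\log|b|)_\zeta\big)\dd\zeta,$$
and similarly for $\tilde U$. On the surface $U=\tilde U=0$ we therefore have
$$\psi_0\varpi=-\psi_2\dd\zeta,\qquad \tilde\psi_0\bar\varpi=-\psi_2\dd\bz,\qquad \psi_2^2=-2b\Delta\,\psi_0\tilde\psi_0 .$$
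So $\varpi\bar\varpi+2b\Delta\,\dd\zeta\,\dd\bz=0$ on this surface, which is thus totally null. Its tangent plane is spanned by a vector of type $(1,0)$ and a vector of type $(0,1)$ with the same components $\pi$. A totally null surface is totally geodesic, so the line $\C\pi$ is parallel along it, and $[\Omega(\pi,\pi)\pi,\pi]=0$; cf.\ \cite{Pe}. Such surfaces pass through any given point with any non-zero value of $\psi_2/\psi_0$. The quartic $W^-$ has infinitely many roots, and so vanishes.

Next, we have
$$\dd\Delta=2\,{\rm Re}\Big(\bar\tau\varpi+\Delta\Big(\tau+\frac{a_\zeta}{a}\Big)\dd\zeta\Big).$$
This and (\ref{dvarpi}) give $\dd(bF)={\rm Re}(2\tau\,\dd\zeta+\bar\tau\varpi/\Delta)\w bF$. Hence
$$-2\theta={\rm Re}(\tau\,\dd\zeta)+\tfrac12\dd\log\Big|\frac{\Delta}{ab^2}\Big|,$$
and the formula for $\dd\theta$ follows. In particular $S+T=0$.

Finally, take $e^1=\varpi/\sqrt{2b\Delta}$ and $e^2=\dd\zeta$. Comparing (\ref{dvarpi}) and $\dd e^2=0$ with (\ref{struct}), we find $\omega^2_1=\alpha e^2$, where $\eta=\alpha e^1=-\bar\tau\varpi/(2\Delta)$. By (\ref{R}) and (\ref{Om21}), $\alpha_{\bar1}=k$. On a curve $\zeta={\rm const}$ we thus have
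$$k\,\bar e^1\w e^1=\dd\eta=-\frac{a}{2\Delta^2}\dd\bar\tau\w\dd\tau=-\frac{ab}{\Delta}\bar e^1\w e^1 .\qedhere$$
\end{proof}

\begin{rem}
The system (\ref{toda}) is the Toda system of type $B_2$, whose solution by holomorphic curves is classical \cite{Br0,Do}. We recall it briefly.

Give $\C^5$ a non-degenerate symmetric form $(\cdot,\cdot)$ defined over $\mathbb R$, and the Hermitian form $(u,\bar v)$. Let $C(\zeta)$ be a holomorphic curve with $(C,C)=(C',C')=0$. Suppose that the Hermitian Gram determinants $G_1,G_2,G_3$ of the first one, two and three of the vectors $C,C',C''$ do not vanish. Put
$$a=G_2/G_1^2,\qquad b=G_1G_3/G_2^2 .$$
The Pl\"ucker formulae give $(\log|G_1|)_{\zeta\bz}=a$ and $(\log|G_2|)_{\zeta\bz}=b$. The component of $C''$ orthogonal to $C,C'$ spans a real line, so $|G_3/G_2|=|(C'',C'')|$, whose logarithm is harmonic. Hence (\ref{toda}) holds. Conversely, a solution of (\ref{toda}) comes from the curve $\psi_0$, with values in the dual of the solution space of (\ref{lax}).

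Such curves depend on one holomorphic function $\chi$. In the quadric $y_0y_4=y_1y_3-y_2^2$ one can take
$$(y_0,y_1,y_2,y_3)=(1,\ \chi'',\ \zeta\chi''-\chi',\ \zeta^2\chi''-2\zeta\chi'+2\chi).$$
A simple solution is $a=4(1+|\zeta|^2)^{-2}$, $b=6(1+|\zeta|^2)^{-2}$.

When the Hermitian form is positive definite, parametrize the tangent developable of $C$ by $C'+(\tau-(\log G_1)_\zeta)C$. The Fubini--Study metric pulls back to
$$\frac a\Delta\Big(\frac{|\varpi|^2}{\Delta}+b|\dd\zeta|^2\Big).$$
Doubling the last term gives a metric conformal to (\ref{model}). This is the model described in the introduction.
\end{rem}

\begin{rem}
For the metric (\ref{model}), the formulae in the proof of Proposition~\ref{converse} and (\ref{k2s}) give $r=|\tau|^2/a$, $\nu_0=\tau\,\dd\zeta$ and $2\Theta_0=b\,\dd\zeta\w\dd\bz$. The foliation $\cF$ is canonical, since by (\ref{de}) the other root of $S$ is not holomorphic. So $a|\dd\zeta|^2$ and $b|\dd\zeta|^2$ are invariants of $([g],J)$. Solutions of (\ref{toda}) which are not related by a change of the coordinate $\zeta$ therefore give inequivalent structures.
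\end{rem}

\section{Einstein metrics and the Lee form}

We first assemble the results of Sections 2 and 3.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\dd\theta^+\equiv0$, i.e.\ $\varphi\equiv0$. If $\kappa\equiv0$, then $W^+=0$ by (\ref{spec}), and we are in case (I). Otherwise Proposition~\ref{deg} gives (II).

Suppose $\varphi\not\equiv0$. If $S\equiv0$, Proposition~\ref{chern} gives (III). If $S\not\equiv0$, then $\kappa\not\equiv0$ by (\ref{k2s}), and Proposition~\ref{normal} gives (IV).

The converse statements are contained in Propositions~\ref{chern} and~\ref{converse}.
\end{proof}

The first consequence locates the metrics of \cite{AG} within the classification.

\begin{cor}
For a connected self-dual Hermitian surface which is not conformally flat, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $W^+$ is everywhere degenerate;
\item[(ii)] $(g,J)$ is locally conformally K\"ahler;
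\item[(iii)] on some non-empty open set, $[g]$ contains an Einstein metric.
\end{enumerate}
\end{cor}

\begin{proof}
By (\ref{spec}), condition (i) places us in class (II), which gives (ii). A self-dual K\"ahler metric $\bar g$ is conformal to the Einstein metric $\kappa_{\bar g}^{-2}\bar g$ wherever its scalar curvature $\kappa_{\bar g}$ is non-zero \cite[Prop.~4]{De}. So (ii) implies (iii). Finally, an Einstein Hermitian surface has degenerate $W^+$ by the Riemannian Goldberg--Sachs theorem \cite{AG0}. So (iii) implies that $\dd\theta^+$ vanishes on an open set, hence everywhere.
\end{proof}

\begin{cor}
On a connected self-dual Hermitian surface which is not conformally flat, $\dd\theta$ is the real part of a holomorphic $2$-form.
\end{cor}

\begin{proof}
In classes (II), (III) and (IV) we found $S+T=0$. So the closed form $\dd\theta$ has no $(1,1)$-part, and its $(2,0)$-part is holomorphic.
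\end{proof}

On a compact surface, an exact $2$-form which is self-dual or anti-self-dual vanishes. We thus recover the fact that compact self-dual Hermitian surfaces are locally conformally K\"ahler, cf.\ \cite{ADM}. In particular, classes (III) and (IV) contain no compact example.

\begin{rem}
A Hermitian surface whose holomorphic sectional curvature is pointwise constant, for the Levi-Civita connection or for any Gauduchon connection, is self-dual \cite{BG,ADM,CN}. Theorem~\ref{main} therefore lists the possible local conformal classes of these surfaces, without the compactness assumed in the classification results of those papers.
\end{rem}

\end{document}
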